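\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Ham}{\mathcal{H}_{0}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Kirchhoff equations with quasi-analytic data:\\ a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a result of K.~Nishihara, M.~Ghisi and M.~Gobbino proved that strictly hyperbolic Kirchhoff equations are globally solvable for quasi-analytic initial data, even if the weight that defines the class has no convexity property.

We give a simpler proof of their theorem. We cut the solution at an arbitrary frequency $R$, and we integrate the resulting estimate against $dR/R^{2}$. The integral that defines quasi-analyticity then appears directly as a lower bound for the life span. No interpolation inequality, nonlinear comparison argument or inversion of the weight is needed.

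The same computation bounds from below the life span of every strong solution in terms of the high-frequency tail of its initial data.

\bigskip

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90, 35L72.

\bigskip

\noindent{\bf Key words:} Kirchhoff equations, global existence, quasi-analytic data, life span, spectral-gap data.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a separable real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative self-adjoint operator on $H$. We study the problem
\begin{equation}
u''(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0,
\qquad u(0)=u_{0},\quad u'(0)=u_{1},
\label{pbm}
\end{equation}
where
\begin{equation}
m:[0,+\infty)\to(0,+\infty)\ \text{ is locally Lipschitz continuous},
\qquad \mu:=\inf m>0.
\label{hp:m}
\end{equation}
The model case is Kirchhoff's equation for a vibrating string or membrane, in which $A=-\Delta$ and $|A^{1/2}u|^{2}$ is the Dirichlet integral. The operator $A$ may have a kernel, and its spectrum need not be discrete.

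Data in $D(A^{3/4})\times D(A^{1/4})$ generate a unique local solution. This solution is known to be global under various additional assumptions (see the survey~\cite{gg:survey}), among which are the following:
\begin{itemize}
\item special nonlinearities~\cite{poho};
\item small data in a dispersive setting~\cite{gh};
\item spectral-gap data~\cite{manfrin,hirosawa,gg:gap};
\item analytic data~\cite{bernstein,das};
\item quasi-analytic data~\cite{nishihara,gg:qa}.
\end{itemize}

We are concerned with the last item. Here the spectral components of the data are square summable against a weight $e^{\varphi(\lambda)}$, where $\lambda$ is the frequency and $\varphi$ is an increasing function such that
\begin{equation}
\int_{1}^{+\infty}\frac{\varphi(R)}{R^{2}}\,dR=+\infty.
\label{hp:qa}
\end{equation}
Nishihara~\cite{nishihara} obtained global solutions for a class of convex weights. Ghisi and Gobbino~\cite{gg:qa} showed that (\ref{hp:qa}) alone is enough. The same authors have recently announced, in the preliminary paper~\cite{gg:billiards}, that blow-up can occur for an equation with a forcing term of Gevrey regularity.

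In this paper we give a short proof of the theorem of~\cite{gg:qa}. The idea is as follows. Let $c(t)$ be the coefficient of $Au$ in (\ref{pbm}), and let $f:=|c'|/c$. By time $t$, the energy of each frequency has grown at most by the factor $\exp\int_{0}^{t}f$. The frequencies above $R$ start with energy of order $e^{-\varphi(R)}$, so they remain harmless until $\int_{0}^{t}f$ reaches $\varphi(R)$. Up to that moment $f\leq KR$, for a constant $K$. If the solution blows up at time $T$, that moment does come, and therefore
$$\varphi(R)\leq\int_{0}^{T}f(t)\,\ind_{\{f(t)\leq KR\}}\,dt
\qquad\forall R\geq 1.$$
Integration against $dR/R^{2}$ turns the left-hand side into the integral in (\ref{hp:qa}), and the right-hand side into a number not exceeding $KT$.

Section~\ref{sec:statements} contains the notation, an account of the earlier proof, and the statement of the theorem. The proof is in Section~\ref{sec:proofs}. Section~\ref{sec:life}, on which the proof does not depend, applies the argument to general data and to spectral-gap data.

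\section{Statements}\label{sec:statements}

\subsection{Functional spaces}

For $x\in H$, let $\rho_{x}$ be the spectral measure of $x$ with respect to $A^{1/2}$. This is a finite measure on $[0,+\infty)$. If $\{e_{k}\}$ is an orthonormal basis with $Ae_{k}=\lambda_{k}^{2}e_{k}$, then $\rho_{x}=\sum_{k}\langle x,e_{k}\rangle^{2}\delta_{\lambda_{k}}$, and the integrals below are the usual series.

Given a nondecreasing function $\varphi:[0,+\infty)\to[0,+\infty)$, and real numbers $r>0$ and $\alpha\geq 0$, we write
$$\|x\|_{\varphi,r,\alpha}^{2}:=\int\lambda^{4\alpha}e^{r\varphi(\lambda)}\,d\rho_{x}(\lambda),
\qquad
\G_{\varphi,r,\alpha}(A):=\left\{x\in H:\|x\|_{\varphi,r,\alpha}<+\infty\right\}.$$
With the norm $(|x|^{2}+\|x\|_{\varphi,r,\alpha}^{2})^{1/2}$, this is a Hilbert space that embeds continuously in $D(A^{\alpha})$.

A \emph{strong solution} of (\ref{pbm}) on $[0,T)$ is a function
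$$u\in C^{0}\left([0,T);D(A^{3/4})\right)\cap C^{1}\left([0,T);D(A^{1/4})\right)$$
that takes the initial data, and satisfies the equation when tested against any vector of $D(A)$.

\subsection{Previous work}\label{sec:previous}

The only result on Kirchhoff equations that we use is the classical local theory. We refer to~\cite[Theorem~2.1]{ap} and~\cite{gg:survey}; see also~\cite[Theorem~A]{gg:almost}. In the form below it is also the starting point of~\cite[Section~3.2]{gg:qa}.

\begin{thmbibl}[Local theory]\label{thm:local}
Assume (\ref{hp:m}), and let $(u_{0},u_{1})\in D(A^{3/4})\times D(A^{1/4})$. Then (\ref{pbm}) has a unique maximal strong solution $u$, defined on an interval $[0,T)$ with $0<T\leq+\infty$. The Hamiltonian
$$|u'(t)|^{2}+\int_{0}^{|A^{1/2}u(t)|^{2}}m(s)\,ds$$
is equal to a constant $\Ham$. If $T<+\infty$, then $|A^{1/4}u'(t)|^{2}+|A^{3/4}u(t)|^{2}$ is unbounded on $[0,T)$.
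\end{thmbibl}

We call $T$ the \emph{life span} of the solution.

Both~\cite{nishihara} and~\cite{gg:qa} exclude blow-up through a nonlinear differential inequality for a weighted energy. Nishihara obtains it from convexity. The proof of Ghisi and Gobbino, which is the simplest one known to us for the full theorem, rests on three auxiliary results (we follow the numbering of the arXiv version of~\cite{gg:qa}).
\begin{itemize}
\item An interpolation inequality involving $\varphi^{-1}$ (Proposition~3.3). It is applied to the weighted energy together with upper and lower bounds for the first order energy.
\item A comparison result of Osgood type for the resulting differential inequality (Lemma~3.2).
\item The deduction of the Osgood condition on $\varphi^{-1}$ from (\ref{hp:qa}) (Lemma~3.1). This requires either a regularization of $\varphi$ or the chain rule in $BV$.
\end{itemize}

\subsection{The result}

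The following is~\cite[Theorem~2.1]{gg:qa}.

\begin{thm}[Ghisi--Gobbino]\label{thm:main}
Assume that $m$ satisfies (\ref{hp:m}), and that $\varphi:[0,+\infty)\to[0,+\infty)$ is nondecreasing and satisfies (\ref{hp:qa}). Let $r_{0}>0$, and let
$$(u_{0},u_{1})\in\G_{\varphi,r_{0},3/4}(A)\times\G_{\varphi,r_{0},1/4}(A).$$

Then (\ref{pbm}) has a unique strong solution on $[0,+\infty)$, and
\begin{equation}
u\in C^{0}\left([0,+\infty);\G_{\varphi,r_{0},3/4}(A)\right)\cap
C^{1}\left([0,+\infty);\G_{\varphi,r_{0},1/4}(A)\right).
\label{th:reg}
\end{equation}
\end{thm}

\begin{rmk}
In~\cite{gg:qa} the function $\varphi$ is taken to be continuous and strictly increasing. The authors note that these requirements are inessential, and our proof never uses them. In the arXiv version of~\cite{gg:qa} the symbols $C^{0}$ and $C^{1}$ are interchanged in the conclusion. This is a misprint, since it would force $u_{1}\in\G_{\varphi,r_{0},3/4}(A)$. The form (\ref{th:reg}) is the one given by the authors in~\cite[Theorem~B]{gg:almost}.
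\end{rmk}

\begin{rmk}
Our proof shares two ingredients with earlier work. One is the classical linear energy estimate, Lemma~\ref{lemma:linear} below. The other is the separation of low and high frequencies, which is used to prove~\cite[Proposition~3.3]{gg:qa} and is central to the spectral-gap theory~\cite{manfrin,gg:gap}.

In~\cite{gg:qa} the cut-off frequency is chosen at each time as a function of the weighted energy, and this choice is what brings in $\varphi^{-1}$. We keep the cut-off independent of time and integrate over all its values. One application of Tonelli's theorem then replaces the three auxiliary results listed above. We also need no lower bound for the energy, and no smoothing of $m$.
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Technical preliminaries}

Let $u$ be the maximal solution given by Theorem~\ref{thm:local}, and set
$$\sigma(t):=|A^{1/2}u(t)|^{2},\qquad c(t):=m(\sigma(t))\geq\mu.$$
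The identity $\sigma(t)-\sigma(s)=\langle A^{3/4}(u(t)+u(s)),A^{1/4}(u(t)-u(s))\rangle$ shows that $\sigma$ is of class $C^{1}$, with $\sigma'=2\langle A^{3/4}u,A^{1/4}u'\rangle$. Hence $c$ is locally Lipschitz continuous on $[0,T)$, and we can define
$$f(t):=\frac{|c'(t)|}{c(t)}\quad\text{(for almost every $t$)},
\qquad\qquad V(t):=\int_{0}^{t}f(s)\,ds.$$
For every Borel function $w:[0,+\infty)\to[0,+\infty)$ we consider the possibly infinite quantity
$$E_{w}(t):=\int w(\lambda)\,d\rho_{u'(t)}(\lambda)+c(t)\int w(\lambda)\lambda^{2}\,d\rho_{u(t)}(\lambda).$$

\begin{lemma}[Linear energy estimate]\label{lemma:linear}
For every such $w$ and every $t\in[0,T)$ we have $E_{w}(t)\leq e^{V(t)}E_{w}(0)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $w$ is bounded and has bounded support. Then $\sqrt{w}(A^{1/2})$ is bounded from $H$ to $D(A)$, and $v:=\sqrt{w}(A^{1/2})u$ is a $C^{2}$ solution of $v''+cAv=0$. Thus $E_{w}=|v'|^{2}+c|A^{1/2}v|^{2}$ is locally Lipschitz continuous, and
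$$E_{w}'=c'|A^{1/2}v|^{2}\leq fE_{w}$$
almost everywhere. It follows that $e^{-V}E_{w}$ is nonincreasing.
\end{proof}

\subsection{Proof of the main result}

Existence and uniqueness on $[0,T)$ come from Theorem~\ref{thm:local}. We have to prove that $T=+\infty$ and that (\ref{th:reg}) holds.

\paragraph{\textmd{\emph{Low and high frequencies}}}

Conservation of the Hamiltonian gives
\begin{equation}
|u'(t)|^{2}+\mu|A^{1/2}u(t)|^{2}\leq\Ham.
\label{est:ham}
\end{equation}
In particular $\sigma$ takes its values in $[0,\Ham/\mu]$. Let $L>0$ be a Lipschitz constant for $m$ on this interval, and let $\Lambda:=L\mu^{-3/2}$. Since $f\leq L|\sigma'|/\mu$, the formula for $\sigma'$ shows that, for almost every $t$,
\begin{equation}
f(t)\leq\Lambda N(t),
\qquad\text{where}\qquad
N(t):=|A^{1/4}u'(t)|^{2}+\mu|A^{3/4}u(t)|^{2}.
\label{est:f}
\end{equation}

Fix $R\geq 0$. By (\ref{est:ham}), the frequencies $\lambda\leq R$ contribute at most $\Ham R$ to $N(t)$. The frequencies $\lambda>R$ contribute at most $E_{w}(t)$, with $w(\lambda)=\lambda\ind_{\{\lambda>R\}}$. Denoting by $\tau(R)$ the initial value $E_{w}(0)$ for this weight, we obtain from Lemma~\ref{lemma:linear} that
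\begin{equation}
N(t)\leq\Ham R+e^{V(t)}\tau(R)
\qquad\forall t\in[0,T),\quad\forall R\geq 0.
\label{est:split}
\end{equation}

Now we use the assumption on the data. As $\varphi$ is nondecreasing,
$$\tau(R)\leq De^{-r_{0}\varphi(R)},
\qquad\text{where}\qquad
D:=\|u_{1}\|_{\varphi,r_{0},1/4}^{2}+c(0)\|u_{0}\|_{\varphi,r_{0},3/4}^{2}<+\infty.$$
Set $K:=\Lambda(\Ham+D)$. By (\ref{est:f}) and (\ref{est:split}), for every $R\geq 1$ we have
\begin{equation}
f(t)\leq KR
\qquad\text{for almost every $t$ such that $V(t)\leq r_{0}\varphi(R)$.}
\label{est:key}
\end{equation}

\paragraph{\textmd{\emph{Integration over the cut-off}}}

Suppose that $T<+\infty$. Then $N$ is unbounded by Theorem~\ref{thm:local}, and hence so is $V$, by (\ref{est:split}) with $R=0$. Since $V$ is continuous and $V(0)=0$, for each $R\geq 1$ there is a time $t_{R}<T$ with $V(t_{R})=r_{0}\varphi(R)$. Since $V$ is nondecreasing, (\ref{est:key}) applies on $[0,t_{R}]$, and therefore
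$$r_{0}\varphi(R)=\int_{0}^{t_{R}}f(t)\,dt\leq\int_{0}^{T}f(t)\,\ind_{\{f(t)\leq KR\}}\,dt.$$
We divide by $R^{2}$, integrate over $R\geq 1$, and apply Tonelli's theorem:
$$r_{0}\int_{1}^{+\infty}\frac{\varphi(R)}{R^{2}}\,dR
\leq\int_{0}^{T}f(t)\left(\int_{1}^{+\infty}\ind_{\{f(t)\leq KR\}}\,\frac{dR}{R^{2}}\right)dt
=\int_{0}^{T}\min\{f(t),K\}\,dt\leq KT.$$
This contradicts (\ref{hp:qa}). Hence $T=+\infty$.

\paragraph{\textmd{\emph{Regularity}}}

For $n\geq 1$, let $P_{n}$ be the spectral projection of $A^{1/2}$ on $[0,n]$. It is bounded from $H$ to each space $\G_{\varphi,r_{0},\alpha}(A)$, so that $P_{n}u$ has the regularity (\ref{th:reg}). Lemma~\ref{lemma:linear}, applied with $w_{n}(\lambda):=\lambda e^{r_{0}\varphi(\lambda)}\ind_{\{\lambda>n\}}$, gives
$$\|u'(t)-P_{n}u'(t)\|_{\varphi,r_{0},1/4}^{2}+\mu\|u(t)-P_{n}u(t)\|_{\varphi,r_{0},3/4}^{2}
\leq e^{V(t)}E_{w_{n}}(0).$$
Here $E_{w_{n}}(0)\to 0$, because it is the tail of the finite integral $D$. On the frequencies $\lambda>n\geq 1$, the two seminorms above dominate the norm of $H$, and the second dominates the first. Thus $P_{n}u\to u$ in the space (\ref{th:reg}) on every bounded time interval, and the proof is complete. \qed

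\section{Connection with the life span and with spectral-gap data}\label{sec:life}

Estimates (\ref{est:f}) and (\ref{est:split}) hold for every strong solution. If we work with the tail $\tau(R)$ itself instead of a weight, the same argument gives the following bound. Lower bounds for the life span in the case of Gevrey data can be found in~\cite{mn}.

\begin{thm}\label{thm:life}
Assume (\ref{hp:m}), and let $(u_{0},u_{1})\in D(A^{3/4})\times D(A^{1/4})$ with $\Ham>0$. Let $\Lambda$ and $\tau$ be as in Section~\ref{sec:proofs}. Then
\begin{equation}
T\geq\frac{1}{2\Lambda\Ham}\int_{0}^{+\infty}\log^{+}\left(\frac{\Ham R}{\tau(R)}\right)\frac{dR}{R^{2}},
\label{th:life}
\end{equation}
where the logarithm is understood to be $+\infty$ if $\tau(R)=0$.
\end{thm}

\begin{proof}
We may assume that $T<+\infty$, so that $V$ is unbounded. Let $\psi(R)$ denote the logarithm in (\ref{th:life}), and now let $K:=2\Lambda\Ham$. By (\ref{est:f}) and (\ref{est:split}), we have $f\leq KR$ almost everywhere on the interval where $V<\psi(R)$. The integral of $f$ over this (possibly empty) interval is $\psi(R)$, and hence
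$$\psi(R)\leq\int_{0}^{T}f(t)\,\ind_{\{f(t)\leq KR\}}\,dt\qquad\forall R>0.$$
Integrating against $dR/R^{2}$ over $(0,+\infty)$, we obtain at most $KT$ on the right.
\end{proof}

The trivial bound $\tau(R)\leq\tau(0)$ turns (\ref{th:life}) into $T\geq 1/(2\Lambda\tau(0))$. This is the familiar estimate of the local theory, since $\tau(0)=|A^{1/4}u_{1}|^{2}+c(0)|A^{3/4}u_{0}|^{2}$.

We also recover global existence in the spectral-gap setting of~\cite[Theorems~4.1 and~4.2]{gg:qa}, with no need to construct a weight. Assume that $\rho_{u_{0}}$ and $\rho_{u_{1}}$ are concentrated on a sequence with $\lambda_{k+1}\geq e^{\lambda_{k}}$, and that $(u_{0},u_{1})\in D(A^{\alpha+1/2})\times D(A^{\alpha})$ with $\varepsilon:=4\alpha-1>0$. If $\Ham=0$ the solution is constant. Otherwise, for $\lambda_{k}\leq R<\lambda_{k+1}$ we have
$$\tau(R)\leq C\lambda_{k+1}^{-\varepsilon}\leq Ce^{-\varepsilon\lambda_{k}},$$
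with $C$ independent of $k$. When $k$ is so large that $\Ham\lambda_{k}\geq C$, this range of $R$ contributes at least
$$\varepsilon\lambda_{k}\left(\frac{1}{\lambda_{k}}-\frac{1}{\lambda_{k+1}}\right)\geq\frac{\varepsilon}{2}$$
to the integral in (\ref{th:life}). The integral therefore diverges, and the solution is global.

\begin{thebibliography}{99}

\bibitem{ap} A.~Arosio, S.~Panizzi; On the well-posedness of the Kirchhoff string, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 305--330.

\bibitem{bernstein} S.~Bernstein; Sur une classe d'\'equations fonctionnelles aux d\'eriv\'ees partielles, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{4} (1940), 17--26.

\bibitem{das} P.~D'Ancona, S.~Spagnolo; Global solvability for the degenerate Kirchhoff equation with real analytic data, \emph{Invent. Math.} \textbf{108} (1992), 247--262.

\bibitem{gg:gap} M.~Ghisi, M.~Gobbino; Spectral gap global solutions for degenerate Kirchhoff equations, arXiv:0807.4381.

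\bibitem{gg:survey} M.~Ghisi, M.~Gobbino; Kirchhoff equations in generalized Gevrey spaces: local existence, global existence, uniqueness, arXiv:0912.3690.

\bibitem{gg:qa} M.~Ghisi, M.~Gobbino; Kirchhoff equations from quasi-analytic to spectral-gap data, \emph{Bull. Lond. Math. Soc.} \textbf{43} (2011), 374--385; arXiv:1003.5995.

\bibitem{gg:almost} M.~Ghisi, M.~Gobbino; Almost global existence for Kirchhoff equations around global solutions, arXiv:2302.09873.

\bibitem{gg:billiards} M.~Ghisi, M.~Gobbino; Billiards, refraction, and blow-up for Kirchhoff equations, arXiv:2609.14502.

\bibitem{gh} J.~M.~Greenberg, S.~C.~Hu; The initial value problem for a stretched string, \emph{Quart. Appl. Math.} \textbf{38} (1980), 289--311.

\bibitem{hirosawa} F.~Hirosawa; Global solvability for Kirchhoff equation in special classes of non-analytic functions, \emph{J. Differential Equations} \textbf{230} (2006), 49--70.

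\bibitem{manfrin} R.~Manfrin; On the global solvability of Kirchhoff equation for non-analytic initial data, \emph{J. Differential Equations} \textbf{211} (2005), 38--60.

\bibitem{mn} T.~Matsuyama, L.~Neyt; A lower bound for the life span of solutions to the Kirchhoff equation with Gevrey data, arXiv:2201.02814.

\bibitem{nishihara} K.~Nishihara; On a global solution of some quasilinear hyperbolic equation, \emph{Tokyo J. Math.} \textbf{7} (1984), 437--459.

\bibitem{poho} S.~I.~Pohozaev; The Kirchhoff quasilinear hyperbolic equation, \emph{Differentsial'nye Uravneniya} \textbf{21} (1985), 101--108.

\end{thebibliography}

\end{document}
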